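\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{mainremark}[maintheorem]{Remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cs}{\mathrm{C}^*}
\newcommand{\Ws}{\mathrm{W}^*}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\UU}{\mathbb U}
\newcommand{\VV}{\mathbb V}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
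\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\title{Uniqueness of unitary structure for arbitrary $\Cs$-tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that monoidally equivalent $\Cs$-tensor categories are always unitarily monoidally equivalent, with no assumption of semisimplicity, rigidity or simplicity of the unit. We also prove that every monoidal functor from a unitary multifusion category to any $\Cs$-tensor category is isomorphic to a unitary one. This rests on the fact that every separable algebra in any $\Cs$-tensor category is isomorphic to a Q-system. Finally, we settle a question of Reutter on equivalences of $\Ws$-categories.
\end{abstract}

\maketitle

\section*{Introduction}

A $\Cs$-tensor category is a linear monoidal category with a positive adjoint operation. Unitary fusion categories are the smallest examples. The categories in which they act, such as bimodules over a von Neumann algebra or correspondences over a $\Cs$-algebra, are usually neither semisimple nor rigid, and their unit may have an infinite-dimensional endomorphism algebra. We study how much of the unitary structure of such a category, and of a functor into it, is determined by the underlying algebra.

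Reutter~\cite[Thm 1]{Reu} showed that monoidal equivalences of unitary fusion categories can be made unitary. He also showed that a \emph{semisimple} $\Cs$-tensor category has only one unitary structure~\cite[Cor 2.4]{Reu}. Uniqueness for a large class of semisimple categories was obtained independently in~\cite{CGP}. Carpi, Gaudio, Giorgetti and Hillier~\cite{CGGH} then proved that rigid haploid algebras in $\Cs$-tensor categories with simple unit are isomorphic to Q-systems, and deduced that finite semisimple module categories over unitary fusion categories are unitarizable. This was extended to separable algebras in rigid semisimple $\Cs$-tensor categories by Giorgetti, Yuan and Zhao~\cite{GYZ}, and to a comparison of $3$-Hilbert spaces with $3$-vector spaces in~\cite[Cor D]{CFHPS}. All of these results rely on finite-dimensional morphism spaces.

In this paper, we remove all hypotheses from the uniqueness statement in Reutter's theorem. In the statement about functors, we remove both invertibility and all hypotheses on the target.

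\subsection*{Arbitrary $\Cs$-tensor categories}

\begin{maintheorem}\label{thm:unique}
Let $\cC$ and $\cD$ be any $\Cs$-tensor categories. Up to monoidal natural isomorphism, every monoidal equivalence $\FF:\cC\to\cD$ is a spectrally positive monoidal auto-equivalence of $\cC$ followed by a unitary monoidal equivalence $\cC\to\cD$. If $\cC$ and $\cD$ carry unitary braidings and $\FF$ is braided, then so are both factors.

In particular, a linear monoidal category has at most one $\Cs$-tensor structure, up to unitary monoidal equivalence.
\end{maintheorem}

We prove Theorem~\ref{thm:unique} in Section~\ref{sec:polar}. It categorifies Gardner's theorem that isomorphic $\Cs$-algebras are $*$-isomorphic~\cite{Gar}. Our notion of spectral positivity (Definition~\ref{def:positive}) and the idea of taking the square root of an automorphism are those of Okayasu's polar decomposition for isomorphisms of $\Cs$-algebras~\cite{Oka}. The additional point is that, after strictification, this square root respects tensor products.

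\subsection*{Non-invertible monoidal functors}

\begin{maintheorem}\label{thm:functor}
Let $\cC$ be a unitary multifusion category and let $\cD$ be any $\Cs$-tensor category.
\begin{itemize}
\item[a)] Every monoidal functor $\cC\to\cD$ is monoidally naturally isomorphic to a unitary monoidal functor, which is unique up to unitary monoidal natural isomorphism.
\item[b)] If $\zeta$ is a monoidal natural isomorphism between unitary monoidal functors $\cC\to\cD$, there is a self-adjoint $b\in\End(I_\cD)$ such that $|\zeta_c|=e^b\ot1\ot e^{-b}$ for all $c$. In particular, $\zeta$ is unitary if $\End(I_\cD)=\CC$.
\end{itemize}
\end{maintheorem}

We prove Theorem~\ref{thm:functor} in Section~\ref{sec:functor}. For equivalences of fusion categories it specializes to~\cite[Thms 1 and 2]{Reu}. When $\End(I_\cD)$ is finite-dimensional, part a) can also be deduced from the results on module categories in~\cite{Reu,CGGH,GYZ,CFHPS}; our proof does not use them. The general case covers actions of $\cC$ on von Neumann algebras and $\Cs$-algebras with arbitrary centre. It also covers actions on any $\Cs$-category by $*$-functors and bounded natural transformations.

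\begin{mainremark}
Some hypothesis on the source is needed. Already the category of finite-dimensional $\mathbb Z^2$-graded Hilbert spaces has auto-equivalences that cannot be made unitary~\cite[Rem 2.5]{Reu}. Theorem~\ref{thm:cohomology} below identifies the exact hypothesis for equivalences. We do not have such a characterization for arbitrary functors.
\end{mainremark}

\subsection*{Separable algebras}

Theorem~\ref{thm:functor} is derived from the following result.

\begin{maintheorem}\label{thm:algebra}
An algebra in a $\Cs$-tensor category is isomorphic to a Q-system if and only if it is separable. In particular, every separable algebra in a $\Cs$-tensor category is dualizable.
\end{maintheorem}

For rigid semisimple categories this is the main theorem of~\cite{GYZ}, whose introduction raises the non-semisimple case as a problem needing a different idea. We prove it in Section~\ref{sec:algebra}. The task is to find a positive invertible idempotent for the convolution product $m(u\ot v)m^*$ on $\End(A)$. In finite dimensions this is a problem of Perron--Frobenius type (compare~\cite{CGGH}). We show instead that the convolution powers of the identity satisfy the Frobenius relation up to an exponentially small error. After rescaling by central elements, they therefore converge.

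\subsection*{A cohomological obstruction}

Reutter asks in the introduction of~\cite{Reu} whether a cohomological statement lies behind his theorem. In Definition~\ref{def:H2} we attach to every $\Cs$-tensor category a vector space $H^2(\cC)$ of monoidal derivations modulo inner ones. It is an analogue of the second Davydov--Yetter cohomology~\cite[Sec 7.22]{EGNO}.

\begin{maintheorem}\label{thm:cohomology}
A monoidal equivalence $\FF:\cC\to\cD$ of $\Cs$-tensor categories determines a class in $H^2(\cC)$, which vanishes if and only if $\FF$ is monoidally naturally isomorphic to a unitary monoidal equivalence. This happens for all monoidal equivalences out of $\cC$ if and only if $H^2(\cC)=0$.
\end{maintheorem}

The proof is in Section~\ref{sec:cohomology}.

\subsection*{Equivalences of $\Ws$-categories}

In~\cite{Reu}, an auto-equivalence is called positive if it is isomorphic to the identity functor equipped with a positive coherence isomorphism. Reutter expected a polar decomposition in this narrower sense for all $\Ws$-tensor categories. He reduced it to the question whether each linear equivalence of $\Ws$-categories is isomorphic to a $*$-equivalence~\cite[Question 13]{Reu}.

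\begin{maintheorem}\label{thm:Wstar}
\leavevmode
\begin{itemize}
\item[a)] If the $\Ws$-category $\cC$ has a generator, then every linear equivalence from $\cC$ to a $\Ws$-category is naturally isomorphic to a $*$-equivalence.
\item[b)] There is a $\Ws$-tensor category with a monoidal auto-equivalence whose underlying functor is not naturally isomorphic to any $*$-functor.
\end{itemize}
\end{maintheorem}

We prove this in Section~\ref{sec:Wstar}. By a) and~\cite[Thm 2.2]{Reu}, Reutter's expectation is correct in the presence of a generator. By b), it is false in general, so the wider notion of positivity in Theorem~\ref{thm:unique} is necessary.

\subsection*{Spin chains}

The estimate behind Theorem~\ref{thm:algebra} is a form of the martingale condition for quantum spin chains~\cite{FNW,Nac}. Section~\ref{sec:spin} explains this connection; no proof depends on it.

\section{Preliminaries}

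\subsection{$\Cs$-tensor categories}

All categories and functors are $\CC$-linear. We use $\Cs$- and $\Ws$-categories in the sense of~\cite{GLR}. Finite direct sums can be adjoined to any $\Cs$-category, and $\End(a\oplus b)$ is then a $\Cs$-algebra, or a von Neumann algebra in the $\Ws$ case. Every $*$-functor is contractive. If $x$ is invertible and $|x|=(x^*x)^{1/2}$, then $x|x|^{-1}$ is unitary. Hence a $*$-functor that is an equivalence is a $*$-equivalence.

A \emph{$\Cs$-tensor category} is a $\Cs$-category with a bilinear monoidal structure such that $(x\ot y)^*=x^*\ot y^*$ and all associators and unitors are unitary. Nothing else is assumed. It is a \emph{$\Ws$-tensor category} if it is also a $\Ws$-category. We write $I$ for the unit object and $1$ for identity morphisms, and note that $\|x\ot y\|\le\|x\|\|y\|$. A \emph{unitary multifusion category} is a $\Cs$-tensor category that is rigid and semisimple and has finitely many simple objects up to isomorphism.

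A \emph{monoidal functor} $\FF=(F,J,J_0)$ has invertible coherence morphisms $J_{c,c'}:F(c)\ot F(c')\to F(c\ot c')$ and $J_0:I\to F(I)$. It is \emph{strict} if these are identities. It is \emph{unitary} if they are unitary and $F$ is a $*$-functor, and \emph{unitarizable} if it is monoidally naturally isomorphic to a unitary monoidal functor. A unitary monoidal equivalence has a unitary quasi-inverse.

\begin{prop}\label{prop:criterion}
A monoidal functor $\FF$ between $\Cs$-tensor categories is unitarizable if and only if there are positive invertible $g_c\in\End(F(c))$ such that
\begin{gather}
g_{c'}F(x)=F(x^*)^*g_c\quad\text{for all }x:c\to c',\label{eq:gnat}\\
J_{c,c'}^*\,g_{c\ot c'}\,J_{c,c'}=g_c\ot g_{c'},\qquad J_0^*\,g_I\,J_0=1.\label{eq:gmon}
\end{gather}
Likewise, a functor between $\Cs$-categories is naturally isomorphic to a $*$-functor if and only if there are positive invertible $g_c$ satisfying~\eqref{eq:gnat}.
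\end{prop}
\begin{proof}
Given an isomorphism $\zeta$ from $\FF$ to a unitary monoidal functor, take $g_c=\zeta_c^*\zeta_c$. Conversely, transport $\FF$ along the isomorphisms $g_c^{1/2}$. The resulting functor $x\mapsto g_{c'}^{1/2}F(x)g_c^{-1/2}$ is a $*$-functor by~\eqref{eq:gnat}, and its coherence isomorphisms are unitary by~\eqref{eq:gmon}. Ignoring the coherence isomorphisms gives the second statement.
\end{proof}

\subsection{Strictification}\label{sec:strict}

We recall Mac Lane's strictification $\widehat\cC$ of a $\Cs$-tensor category $\cC$. Its objects are finite words $w=(c_1,\dots,c_n)$ of objects of $\cC$. Let $[w]$ be the left-bracketed tensor product of the letters, with $[\emptyset]=I$, and put $\Hom(w,w')=\Hom_\cC([w],[w'])$. Words are tensored by concatenation, and morphisms by means of the coherence unitaries $[ww']\cong[w]\ot[w']$. Then $\widehat\cC$ is a strict $\Cs$-tensor category and $[-]:\widehat\cC\to\cC$ is a unitary monoidal equivalence.

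For a monoidal functor $\FF:\cC\to\cD$, let $\widehat Fw=(Fc_1,\dots,Fc_n)$ and let $J_w:[\widehat Fw]\to F[w]$ be the iterated coherence isomorphism. By coherence, $\widehat F(x)=J_{w'}^{-1}F(x)J_w$ defines a \emph{strict} monoidal functor $\widehat\cC\to\widehat\cD$, and the $J_w$ form a monoidal natural isomorphism $[-]\circ\widehat F\Rightarrow\FF\circ[-]$. If $\FF$ is braided, then $\widehat F$ maps the induced braiding of $\widehat\cC$ to that of $\widehat\cD$.

\subsection{Weights}\label{sec:weights}

Let $\cD$ be a strict $\Cs$-tensor category. A \emph{weight} on an object $X$ is a positive invertible $u\in\End(X)$. The pairs $(X,u)$ form a strict $\Cs$-tensor category $\cD^+$, with $(X,u)\ot(Y,v)=(X\ot Y,u\ot v)$. A morphism $x:(X,u)\to(Y,v)$ is any morphism $x:X\to Y$ of $\cD$. Its adjoint and its norm are
\[
x^\dagger=ux^*v^{-1}\qquad\text{and}\qquad\|v^{-1/2}xu^{1/2}\|.
\]
Indeed, $x\mapsto v^{-1/2}xu^{1/2}$ is a fully faithful strict monoidal functor $\cD^+\to\cD$ that takes $\dagger$ to $*$. The morphism $x$ has norm at most $K$ if and only if $xux^*\le K^2v$. It is a coisometry if and only if $xux^*=v$.

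\subsection{Separable algebras and Q-systems}

Algebras $(A,m,\iota)$ are associative and unital. An algebra is \emph{separable} if there is an $A$-$A$-bimodule map $\Delta:A\to A\ot A$ with $m\Delta=1$. It is a \emph{Q-system} if $mm^*=1$. This agrees with the usual definition by the following fact from~\cite{LRo} and~\cite[Lem 3.7]{BKLR}. We recall the proof to show that it needs no hypothesis on the category.

\begin{prop}\label{prop:special}
If $mm^*=1$, then $m^*$ is a bimodule map. Hence $A$ is separable, and it is self-dual with coevaluation $m^*\iota$ and evaluation $\iota^*m$.
\end{prop}
\begin{proof}
Put $X=(m\ot1)(1\ot m^*)$ and $p=m^*m$. For $T\in\End(A\ot A)$ let $\Phi(T)=(m\ot1)(1\ot T)(m^*\ot1)$. Associativity and $mm^*=1$ give $Xp=p$ and $\Phi^2=\Phi$. So $(X-p)(X-p)^*=\Phi(p)-p$ lies in the kernel of $\Phi$. For positive $T$, the inequality $\iota\iota^*\le\|\iota\|^2$ gives $T\le\|\iota\|^2\Phi(T)$. Therefore $X=p$. This equation and its adjoint say that $m^*$ is a bimodule map.
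\end{proof}

We write $Z(A)\subseteq\End(A)$ for the algebra of bimodule endomorphisms of $A$. It is norm closed and contains the inverse of each of its elements that is invertible in $\End(A)$. It is therefore closed under holomorphic functional calculus.

\section{Unitarizing monoidal equivalences}

\subsection{Polar decomposition of functors}\label{sec:polar}

\begin{definition}\label{def:positive}
An endofunctor $P$ of a $\Cs$-category is \emph{spectrally positive} if it is the identity on objects, acts on each morphism space as a bounded operator with spectrum in $(0,\infty)$, and satisfies $P(x^*)^*=P^{-1}(x)$.

A monoidal auto-equivalence of a $\Cs$-tensor category $\cC$ is \emph{spectrally positive} if it corresponds, up to monoidal natural isomorphism, to a spectrally positive strict monoidal endofunctor of $\widehat\cC$.
\end{definition}

Logarithms and complex powers of operators with spectrum in $(0,\infty)$ are taken with the principal branch. The first ingredient belongs to the theory of~\cite{Gar,Oka}; we include a proof.

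\begin{prop}\label{prop:spectrum}
Let $M$ be a unital algebra with two involutions $*$ and $\dagger$, each of which makes it a $\Cs$-algebra. Then $\theta(x)=(x^\dagger)^*$ is a bounded operator with spectrum in $(0,\infty)$.
\end{prop}
\begin{proof}
All complete algebra norms on an algebra with zero Jacobson radical are equivalent~\cite{Joh}. So the two $\Cs$-norms are equivalent and $\theta$ is bounded. Moreover, $\ell^\infty(M)/c_0(M)$ is a $\Cs$-algebra for both involutions.

An approximate eigenvalue $\lambda$ of $\theta$ yields a non-zero $x$ in this quotient with $x^\dagger=\bar\lambda x^*$, so that $x^\dagger x=\bar\lambda\,x^*x$. The spectra of $x^\dagger x$ and $x^*x$ both lie in $[0,\infty)$ and contain a non-zero point. Hence $\lambda>0$. Boundary points of the spectrum are approximate eigenvalues, and a compact subset of $\CC$ with boundary in $(0,\infty)$ is itself contained in $(0,\infty)$.
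\end{proof}

\begin{prop}\label{prop:powers}
Let $\theta$ be an endofunctor of a $\Cs$-category that is the identity on objects and is bounded with spectrum in $(0,\infty)$ on each morphism space. Then for all $z\in\CC$ the operators $\theta^z$ form a functor, which fixes every morphism fixed by $\theta$. If $\theta$ is a strict monoidal endofunctor of a $\Cs$-tensor category, so is $\theta^z$.
\end{prop}
\begin{proof}
Functional calculus shows that $\theta^z$ fixes the fixed vectors of $\theta$. These include the identities and, in the monoidal case, the associators and unitors. It remains to treat composition and tensor product. Each is a bounded bilinear map $\beta:X\times Y\to Z$ between morphism spaces with $\theta\beta(x,y)=\beta(\theta x,\theta y)$.

On the Banach space of all bounded bilinear maps $X\times Y\to Z$, let $\theta_1$ and $\theta_2$ be precomposition with $\theta$ in the first and second variable, and let $\theta_3$ be postcomposition with $\theta$. These operators commute and have spectrum in $(0,\infty)$. Their powers are given by composition with the powers of $\theta$. The operator
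\[
N=\log\theta_1+\log\theta_2-\log\theta_3
\]
has real spectrum, and $e^N\beta=\beta$. The entire function $\psi(s)=(e^s-1)/s$ has no real zero, so $\psi(N)$ is invertible. From $\psi(N)N\beta=0$ we get $N\beta=0$. Hence $e^{zN}\beta=\beta$, which says that $\theta^z\beta(x,y)=\beta(\theta^zx,\theta^zy)$.
\end{proof}

\begin{theorem}\label{thm:polar}
A fully faithful functor $F:\cC\to\cD$ between $\Cs$-categories factors uniquely as $F=U\circ P$, with $P$ spectrally positive and $U$ a $*$-functor. The functor $P$ fixes every unitary whose image under $F$ is unitary. If $F$ is a strict monoidal functor between $\Cs$-tensor categories, so are $P$ and $U$.
\end{theorem}
\begin{proof}
Define a second $*$-structure $\dagger$ on $\cC$ by $F(x^\dagger)=F(x)^*$, and put $\theta(x)=(x^\dagger)^*$. This is a linear functor that is the identity on objects. It fixes every unitary whose image is unitary. If $F$ is strict monoidal, then $(x\ot y)^\dagger=x^\dagger\ot y^\dagger$, so $\theta$ is strict monoidal.

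Since $F$ induces an isomorphism $\End(a\oplus b)\cong\End(Fa\oplus Fb)$, both involutions make $\End(a\oplus b)$ a $\Cs$-algebra. The operator $\theta$ preserves its four corners. By Proposition~\ref{prop:spectrum}, $\theta$ is bounded on $\Hom(a,b)$ with spectrum in $(0,\infty)$. By Proposition~\ref{prop:powers}, $P=\theta^{1/2}$ is a functor that fixes whatever $\theta$ fixes, and it is strict monoidal if $F$ is.

The antilinear isometry $*$ conjugates $\theta$ into $\theta^{-1}$. It therefore conjugates $P$ into $P^{-1}$, so $P$ is spectrally positive. For $U=F\circ P^{-1}$ we find
\[
U(x)^*=F\big((P^{-1}x)^\dagger\big)=F\big((\theta P^{-1}x)^*\big)=F\big((Px)^*\big)=F\big(P^{-1}(x^*)\big)=U(x^*).
\]

For any such factorization $F=U'P'$ we have $F(x)^*=U'P'^{-1}(x^*)=F(P'^{-2}(x^*))$. Hence $\theta=P'^2$. As $P'$ has spectrum in $(0,\infty)$, this forces $P'=\theta^{1/2}$.
\end{proof}

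\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Apply Theorem~\ref{thm:polar} to the strict monoidal equivalence $\widehat F:\widehat\cC\to\widehat\cD$. The factor $U$ is a strict monoidal $*$-functor and an equivalence, so it is a unitary monoidal equivalence. In the braided case, the braidings are unitaries with unitary image. So $P$ fixes them, and $P$ and $U$ are braided. Now transport the factorization along the unitary monoidal equivalences $\widehat\cC\simeq\cC$ and $\widehat\cD\simeq\cD$.
\end{proof}

Applying Theorem~\ref{thm:polar} to an identity functor gives a sharper form of uniqueness.

\begin{cor}
Any two $\Cs$-tensor structures on the same linear monoidal category are conjugate under a canonical strict monoidal automorphism that is the identity on objects.
\end{cor}

\subsection{Monoidal derivations}\label{sec:cohomology}

\begin{definition}\label{def:H2}
A \emph{monoidal derivation} of $\widehat\cC$ is a family $\delta$ of bounded operators, one on each morphism space, such that
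\[
\delta(xy)=\delta(x)y+x\delta(y),\qquad\delta(x\ot y)=\delta(x)\ot y+x\ot\delta(y).
\]
For a family $h_w\in\End(w)$ and $x:w\to w'$, write $(\ad h)(x)=h_{w'}x-xh_w$. The family $h$ is \emph{additive} if $h_{w\ot w'}=h_w\ot1+1\ot h_{w'}$. A monoidal derivation is \emph{inner} if it equals $\ad h$ for an additive family $h$. Let $H^2(\cC)$ be the space of monoidal derivations modulo inner ones.
\end{definition}

No uniform bound is imposed on $\delta$ or on $h$.

\begin{proof}[Proof of Theorem~\ref{thm:cohomology}]
The formula $\delta^\sharp(x)=-\delta(x^*)^*$ defines an antilinear involution on monoidal derivations, and $(\ad h)^\sharp=\ad h^*$.

Let $P$ be a spectrally positive strict monoidal endofunctor of $\widehat\cC$. Differentiating the functors $P^z$ of Proposition~\ref{prop:powers} at $z=0$ shows that $\delta=\log P$ is a monoidal derivation with $\delta^\sharp=\delta$. By Proposition~\ref{prop:criterion}, $P$ is unitarizable if and only if
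\[
P^2(x)=g_{w'}^{-1}xg_w
\]
for some positive invertible $g_w$ with $g_{w\ot w'}=g_w\ot g_{w'}$. Writing $g=e^{-2h}$, this says that $e^{2\delta}=e^{2\ad h}$ for a self-adjoint additive family $h$. Both exponents have real spectrum, so the condition is equivalent to $\delta=\ad h$. Since $\delta^\sharp=\delta$, any additive $h$ with $\delta=\ad h$ can be replaced by its real part. We conclude that $P$ is unitarizable if and only if $\log P$ is inner.

Given $\FF$, write $\widehat F=UP$ as in Theorem~\ref{thm:polar}, and assign to $\FF$ the class of $\log P$. Since $U$ is a unitary monoidal equivalence, $\FF$ is unitarizable if and only if $P$ is. This proves the first claim, and the sufficiency of $H^2(\cC)=0$.

Conversely, suppose that all monoidal auto-equivalences of $\cC$ are unitarizable. Let $\delta=\delta^\sharp$ be a monoidal derivation. For real $t$, the functor $e^{it\delta}$ is a $*$-functor and hence contractive. So $\delta$ has real spectrum, and $e^\delta$ is a spectrally positive strict monoidal functor with logarithm $\delta$. By the above, $\delta$ is inner. Such derivations span all monoidal derivations, so $H^2(\cC)=0$.
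\end{proof}

\subsection{$\Ws$-categories}\label{sec:Wstar}

An object $s$ is a \emph{generator} if for every non-zero $x:c\to c'$ there is a $v:s\to c$ with $xv\ne0$.

\begin{proof}[Proof of Theorem~\ref{thm:Wstar}]
a) Factor the equivalence as $UP$ by Theorem~\ref{thm:polar}. It suffices to show that $P\cong\id$. By Proposition~\ref{prop:powers}, $\delta=\log P$ satisfies the Leibniz rule for composition. Derivations of von Neumann algebras are inner~\cite[Thm 4.1.6]{Sak}, so we may fix $k\in\End(s)$ implementing $\delta$ on $\End(s)$.

For each object $c$, applying $\delta$ entrywise gives a derivation of $\End(s\oplus c)$ that kills both diagonal projections. It is therefore implemented by a diagonal element $k'\oplus h_c$, and $k'-k$ is central in $\End(s)$. Every central element of a corner of a von Neumann algebra is the compression of a central element of the whole algebra. So we may arrange that $k'=k$. Then $\delta(v)=h_cv-vk$ for all $v:s\to c$. For $x:c\to c'$ it follows that
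\[
\delta(x)v=\delta(xv)-x\delta(v)=(h_{c'}x-xh_c)v.
\]
Since $s$ is a generator, $\delta=\ad h$. Hence $P(x)=e^{h_{c'}}xe^{-h_c}$, and $P\cong\id$.

b) Let $\omega_1$ be the first uncountable ordinal. There are injections $e_\alpha:\alpha\to\mathbb N$, for $\alpha<\omega_1$, such that $e_\alpha$ and $e_\beta|_\alpha$ differ at only finitely many points whenever $\alpha<\beta$. This is the standard construction of an Aronszajn tree in ZFC~\cite[Ch.~II, \S5]{Kun}.

Let $\cW$ be the $\Ws$-category of separable graded Hilbert spaces $H=\bigoplus_{\xi<\omega_1}H_\xi$ and bounded grading-preserving operators. Put $e_H=e_\alpha$, where $\alpha<\omega_1$ is least such that $H_\xi=0$ for all $\xi\ge\alpha$. For $x:H\to K$ define
\[
P(x)_\xi=2^{\,e_K(\xi)-e_H(\xi)}\,x_\xi
\]
whenever $H_\xi$ and $K_\xi$ are both non-zero. Only finitely many components of $x$ are changed. So $P$ is a well-defined automorphism of $\cW$ that is the identity on objects.

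Suppose that $P$ is isomorphic to a $*$-functor, and choose $g$ as in~\eqref{eq:gnat}. On the object $\ell^2(\alpha)$, the morphism $g$ is a positive function $g_\alpha$ on $\alpha$ that is bounded away from zero. Applying~\eqref{eq:gnat} to the inclusions $\ell^2(\alpha)\to\ell^2(\beta)$ shows that
\[
\kappa(\xi)=4^{e_\alpha(\xi)}g_\alpha(\xi)
\]
is independent of $\alpha>\xi$. Since $\omega_1$ is uncountable, $\kappa$ is bounded on some countably infinite set $S$, and $S\subseteq\alpha$ for some $\alpha<\omega_1$. Then $e_\alpha$ is bounded on $S$, contradicting injectivity.

To obtain a monoidal example, let $\Hilb$ be the category of finite-dimensional Hilbert spaces. Make $\Hilb\oplus\cW$ a $\Ws$-tensor category by
\[
(V,H)\ot(V',H')=\big(V\ot V',\,(V\ot H')\oplus(H\ot V')\big).
\]
Any linear functor commutes canonically with finite direct sums and with tensoring by finite-dimensional vector spaces. Hence $\id\oplus P$ is a monoidal auto-equivalence. A solution of~\eqref{eq:gnat} for it would restrict to one for $P$.
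\end{proof}

\section{Unitarizing algebras and monoidal functors}

By Section~\ref{sec:strict}, we may and do treat all $\Cs$-tensor categories in this section as strict.

\subsection{Separable algebras}\label{sec:algebra}

Fix a non-zero separable algebra $(A,m,\iota)$ in a $\Cs$-tensor category $\cD$, with bimodule section $\Delta$. As $\Delta m$ is a non-zero idempotent, we may define
\[
\rho=\big(1-\|\Delta m\|^{-2}\big)^{1/2}\in[0,1),\qquad K=\max\{\|m\|,\|\iota\|,\|\Delta\|\}.
\]
Implied constants in $O(\cdot)$ depend only on $K$.

Let $m_n:A^{\ot n}\to A$ be the iterated multiplication, with $m_1=1$. It has a right inverse, so $u_n=m_nm_n^*$ is a weight. Moreover, $p_n=m_n^*u_n^{-1}m_n$ is a projection with $m_np_n=m_n$. For an interval $S=[j,k]\subseteq[1,n]$, let $p_S\in\End(A^{\ot n})$ be $p_{k-j+1}$ acting on the tensor factors in $S$. The projections of disjoint intervals commute. By associativity, $p_{S'}\le p_S$ whenever $S\subseteq S'$.

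\begin{prop}\label{prop:martingale}
For $1\le j\le k\le n$ we have $\|p_{[1,k]}\,p_{[j,n]}-p_n\|\le\rho^{\,k-j+1}$.
\end{prop}
\begin{proof}
First let $j=k$. The case $k=n$ is trivial, so assume $k<n$. Put $P=p_{[1,k]}$ and $Q=p_{[k,n]}-p_n$. We must show that $\|PQ\|\le\rho$.

Let $e$ be $\Delta m$ acting on the factors $k$ and $k+1$. Since $m\Delta=1$, we have $p_{[k,n]}e=p_{[k,n]}$, and hence $Qe=Q$. Since $\Delta$ is a bimodule map,
\[
(m_k\ot m_{n-k})\,e=\Delta m_n .
\]
As $m_nQ=0$, this gives $P\,p_{[k+1,n]}\,eQ=0$. The projection $p_{[k+1,n]}$ commutes with $P$ and dominates $Q$, so $QPeQ=0$. Altogether,
\[
Q=Q(1-P)eQ.
\]
Represent $\End(A^{\ot n})$ faithfully on a Hilbert space. A unit vector $\xi$ in the range of $Q$ satisfies
\[
1=\langle(1-P)\xi,e\xi\rangle\le\|\Delta m\|\,\|(1-P)\xi\|.
\]
Hence $\|P\xi\|\le\rho$, as required.

Now let $j<k$. Put $X=p_{[1,k]}\,p_{[j+1,n]}$ and $Y=p_{[1,j]}\,p_{[j,n]}$. The two middle factors of $XY$ commute, so
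\[
XY=p_{[1,k]}\,p_{[1,j]}\,p_{[j+1,n]}\,p_{[j,n]}=p_{[1,k]}\,p_{[j,n]}.
\]
Since $XY-p_n=(X-p_n)(Y-p_n)$, the claim follows by induction on $k-j$.
\end{proof}

We now work in the category $\cD^+$ of Section~\ref{sec:weights} and write $A_n=(A,u_n)$. Note that $u_1=1$. The morphism $m_n:A_1^{\ot n}\to A_n$ is a coisometry. Since $m(u_a\ot u_b)m^*=u_{a+b}$, the multiplication $m$ is a coisometry $A_a\ot A_b\to A_{a+b}$. We denote this morphism of $\cD^+$ by $\mu_{a,b}$.

\begin{cor}\label{cor:frobenius}
For $a,b,c\ge1$, the morphism
\[
D_{a,b,c}=(\mu_{a,b}\ot1)(1\ot\mu_{b,c}^\dagger)-\mu_{a+b,c}^\dagger\,\mu_{a,b+c}\;:\;A_a\ot A_{b+c}\to A_{a+b}\ot A_c
\]
has norm at most $\rho^b$.
\end{cor}
\begin{proof}
Let $n=a+b+c$, and consider the coisometries
\[
V=m_{a+b}\ot m_c:A_1^{\ot n}\to A_{a+b}\ot A_c,\qquad W=m_a\ot m_{b+c}:A_1^{\ot n}\to A_a\ot A_{b+c}.
\]
Both factor through the coisometry $m_a\ot m_b\ot m_c$, which gives $VW^\dagger=(\mu_{a,b}\ot1)(1\ot\mu_{b,c}^\dagger)$. From $p_n=m_n^\dagger m_n$ and $m_n=\mu_{a+b,c}V=\mu_{a,b+c}W$ we get $Vp_nW^\dagger=\mu_{a+b,c}^\dagger\mu_{a,b+c}$. Finally, $V=Vp_{[1,a+b]}$ and $W=Wp_{[a+1,n]}$. Therefore
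\[
D_{a,b,c}=V\big(p_{[1,a+b]}\,p_{[a+1,n]}-p_n\big)W^\dagger,
\]
and Proposition~\ref{prop:martingale} applies.
\end{proof}

Next we show that the ratio of consecutive weights is almost central.

\begin{prop}\label{prop:central}
The element $s_n=u_nu_{n+1}^{-1}$ is positive in the $\Cs$-algebra $\End(A_n)$, with spectrum in $[K^{-2},K^2]$. There are $\lambda_n\in Z(A)$ such that $\lambda_n-s_n$ has norm $O(\rho^n)$ in $\End(A_n)$.
\end{prop}
\begin{proof}
Let $j_n:A_n\to A_{n+1}$ be the identity of $A$. Then
\[
j_n=\mu_{n,1}(1\ot\iota)=\mu_{1,n}(\iota\ot1),
\]
so $\|j_n\|\le K$. From $m_{n+1}=m_n(m\ot1)$ we get $u_{n+1}\le K^2u_n$, that is, $\|j_n^{-1}\|\le K$. As $s_n=j_n^\dagger j_n$, the first claim follows. We also see that exchanging $A_n$ and $A_{n+1}$ in the source or target of a morphism changes its norm by a factor of at most $K$. In particular, $m$ has norm at most $K$ as a morphism $A_1\ot A_n\to A_n$ and as a morphism $A_n\ot A_1\to A_n$.

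As morphisms of $\cD$, we have $s_n=j_n^\dagger=(1\ot\iota^*)\mu_{n,1}^\dagger=(\iota^*\ot1)\mu_{1,n}^\dagger$. By Corollary~\ref{cor:frobenius}, the following two morphisms therefore have norm $O(\rho^n)$:
\begin{align*}
(1\ot\iota^*)D_{1,n,1}&=m(1\ot s_n)-s_{n+1}m\;:\;A_1\ot A_{n+1}\to A_{n+1},\\
(\iota^*\ot1)D_{1,n,1}^\dagger&=m(s_n\ot1)-s_{n+1}m\;:\;A_{n+1}\ot A_1\to A_{n+1}.
\end{align*}
Precomposing the first with $\iota\ot1$ shows that $s_n-s_{n+1}$ has norm $O(\rho^n)$ in $\End(A_{n+1})$. So both estimates remain true with $s_{n+1}$ replaced by $s_n$, and then with $A_{n+1}$ replaced by $A_n$. Combining them, we find that
\begin{equation}\label{eq:almost}
m_3(1\ot s_n\ot1)-s_nm_3\;:\;A_1\ot A_n\ot A_1\to A_n
\end{equation}
has norm $O(\rho^n)$.

Put $\Delta_3=(\Delta\ot1)\Delta$ and $\lambda_n=m_3(1\ot s_n\ot1)\Delta_3$. All three factors of $\lambda_n$ are bimodule maps for the outer actions on $A^{\ot3}$, so $\lambda_n\in Z(A)$. The formulas
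\[
\Delta=(m\ot1)(1\ot\Delta\iota)=(1\ot m)(\Delta\iota\ot1)
\]
show that $\Delta$ has norm at most $K^3$ as a morphism $A_n\to A_n\ot A_1$ and as a morphism $A_n\to A_1\ot A_n$. Hence $\Delta_3:A_n\to A_1\ot A_n\ot A_1$ has norm at most $K^6$. Since $m_3\Delta_3=1$, precomposing~\eqref{eq:almost} with $\Delta_3$ gives $\lambda_n-s_n$, and the claim follows.
\end{proof}

\begin{prop}\label{prop:converge}
There are invertible $z_n\in Z(A)$, defined for large $n$, such that $t_n=z_nu_nz_n^*$ converges in norm to a weight $t$ on $A$.
\end{prop}
\begin{proof}
Fix a contour around $[K^{-2},K^2]$ in the open right half-plane. Since $s_n$ is self-adjoint in $\End(A_n)$, its resolvent is bounded in that algebra on and outside the contour, uniformly in $n$. By Proposition~\ref{prop:central}, the spectrum of $\lambda_n$ lies inside the contour for large $n$. The Cauchy integral formula and the resolvent identity then show that the invertible element $y_n=\lambda_n^{1/2}\in Z(A)$ satisfies $y_n=s_n^{1/2}+O(\rho^n)$ in $\End(A_n)$. Consequently,
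\[
y_ns_n^{-1}y_n^\dagger=1+O(\rho^n)\quad\text{in }\End(A_n).
\]
The isometry $x\mapsto u_n^{-1/2}xu_n^{1/2}$ onto $\End_\cD(A)$ takes the left side to $u_n^{-1/2}y_nu_{n+1}y_n^*u_n^{-1/2}$. So there are $n_0$ and a summable sequence $\epsilon_n\in[0,\frac12]$ such that
\[
(1-\epsilon_n)u_n\le y_nu_{n+1}y_n^*\le(1+\epsilon_n)u_n\qquad(n\ge n_0).
\]
Define $z_{n_0}=1$ and $z_{n+1}=z_ny_n$. Then $(1-\epsilon_n)t_n\le t_{n+1}\le(1+\epsilon_n)t_n$. Hence the $t_n$ are uniformly bounded above and away from zero, and $\|t_{n+1}-t_n\|\le\epsilon_n\|t_n\|$ is summable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebra}]
Q-systems are separable and dualizable by Proposition~\ref{prop:special}. Conversely, let $A$ be separable; we may assume that it is non-zero. For a weight $v$ on $A$, define
\[
q_k(v)=v^{\ot k}m_k^*\big(m_kv^{\ot k}m_k^*\big)^{-1}m_k .
\]
Let $\varepsilon(v)$ be the norm of $(q_2(v)\ot1)(1\ot q_2(v))-q_3(v)$ in $\End((A,v)^{\ot3})$. This is a norm-continuous function of $v$.

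For invertible $z\in Z(A)$ we have $m_kz^{\ot k}=z^km_k$, and hence $q_k(zvz^*)=z^{\ot k}q_k(v)(z^{\ot k})^{-1}$. Since $z:(A,v)\to(A,zvz^*)$ is unitary, $\varepsilon(zvz^*)=\varepsilon(v)$. Moreover, by Corollary~\ref{cor:frobenius},
\[
\varepsilon(u_n)=\big\|(\mu_{n,n}^\dagger\ot1)\,D_{n,n,n}\,(1\ot\mu_{n,n})\big\|\le\rho^n .
\]
The weight of Proposition~\ref{prop:converge} therefore satisfies $\varepsilon(t)=\lim\varepsilon(t_n)=\lim\varepsilon(u_n)=0$.

Replace $m$ by $t^{-1/2}m(t^{1/2}\ot t^{1/2})$ and $\iota$ by $t^{-1/2}\iota$. This gives an isomorphic algebra, whose projections satisfy
\begin{equation}\label{eq:exact}
(p_2\ot1)(1\ot p_2)=p_3 .
\end{equation}
Put $h=mm^*$ and $\Delta'=m^*h^{-1}$, so that $p_2=\Delta'm$ and $m\Delta'=1$. By~\eqref{eq:exact},
\[
(m\ot1)(1\ot p_2)=(m\ot1)p_3=\Gamma m_3
\]
for some $\Gamma:A\to A\ot A$. Precomposing with $1\ot\Delta'$ gives $(m\ot1)(1\ot\Delta')=\Gamma m$. Precomposing further with $\iota\ot1$ gives $\Gamma=\Delta'$. So $\Delta'$ is a left module map, and hence so is $h^{-1}=(1\ot\iota^*)\Delta'$. The same argument applied to the adjoint of~\eqref{eq:exact} shows that $h^{-1}$ is a right module map.

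Thus $h^{\pm1/2}\in Z(A)$, and $h^{1/2}$ is an algebra isomorphism from $(A,m,\iota)$ to the algebra $(A,h^{-1/2}m,h^{1/2}\iota)$. The latter is a Q-system.
\end{proof}

\subsection{Monoidal functors}\label{sec:functor}

Let $\cC$ be a unitary multifusion category and let $\FF=(F,J,J_0):\cC\to\cD$ be a monoidal functor. We encode $\FF$ in a version of the Longo--Rehren algebra~\cite{LRe}.

Let $\overline\cC$ be the complex conjugate of $\cC$. Thus $x\mapsto\bar x$ is antilinear and preserves composition, tensor products and adjoints. Consider the category with objects $\bar c\boxtimes d$ and morphism spaces $\Hom(\bar c,\bar c')\ot\Hom(d,d')$, and let $\cE$ be its completion under finite direct sums. This is a $\Cs$-tensor category, because the first factors are finite-dimensional. We regard $\overline\cC$ and $\cD$ as commuting subcategories of $\cE$, so that $\bar c\boxtimes d=\bar c\ot d=d\ot\bar c$.

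The letters $i,j,k$ now range over representatives of the simple objects of $\cC$. Let $B(c,k)$ be a basis of $\Hom(c,k)$ with $\alpha\beta^*=\delta_{\alpha,\beta}1$ for $\alpha,\beta\in B(c,k)$. Define
\[
A=\bigoplus_k\bar k\boxtimes F(k),\qquad\eta_c=\sum_k\sum_{\alpha\in B(c,k)}\bar\alpha\boxtimes F(\alpha)\;:\;\bar c\boxtimes F(c)\to A .
\]
The morphism $\eta_c$ does not depend on the bases, and $\eta_k$ is the inclusion of the $k$th summand. Define $m:A\ot A\to A$ by $m(\eta_i\ot\eta_j)=\eta_{i\ot j}(1\boxtimes J_{i,j})$, and put $\iota=\eta_I(1\boxtimes J_0)$.

\begin{prop}\label{prop:LR}
The triple $(A,m,\iota)$ is a separable algebra, and
\begin{align}
\eta_{c'}(1\boxtimes F(x))&=\eta_c(\overline{x^*}\boxtimes1)\quad\text{for all }x:c\to c',\label{eq:dinat}\\
m(\eta_c\ot\eta_{c'})&=\eta_{c\ot c'}(1\boxtimes J_{c,c'}).\label{eq:mult}
\end{align}
For every $d\in\cD$, the map
\begin{equation}\label{eq:ff}
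\End_\cD(d)\to\Hom_\cE(d,d\ot A),\qquad y\mapsto y\ot\iota,
\end{equation}
is bijective. Equivalently, every right module endomorphism of $d\ot A$ equals $y\ot1$ for a unique $y\in\End_\cD(d)$.
\end{prop}
\begin{proof}
Both sides of~\eqref{eq:dinat} equal $\sum(\alpha'x\alpha^*)\,\bar\alpha'\boxtimes F(\alpha)$, where the sum is over $k$, $\alpha\in B(c,k)$ and $\alpha'\in B(c',k)$, and $\alpha'x\alpha^*$ is regarded as a scalar. For~\eqref{eq:mult}, use naturality of $J$ and take for $B(c\ot c',k)$ the composites $\gamma(\alpha\ot\beta)$ with $\alpha\in B(c,i)$, $\beta\in B(c',j)$ and $\gamma\in B(i\ot j,k)$. Associativity and unitality follow from~\eqref{eq:mult} and the coherence of $\FF$.

The unit of $\cC$ is a direct sum of pairwise non-isomorphic simple objects $k$, with coisometries $\pi_k:I\to k$. The target of~\eqref{eq:ff} is the direct sum of the spaces $\Hom_\cD(d,d\ot F(k))$ over these $k$, and the components of the map are $y\mapsto y\ot F(\pi_k)J_0$. It is bijective because the morphisms $F(\pi_k)J_0$ exhibit $I_\cD$ as the direct sum of these $F(k)$.

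Monoidal functors preserve separability, and $A$ is the image under $\id\boxtimes\FF$ of the algebra attached to the identity functor of $\cC$. So in proving separability we may assume that $\FF=\id$. Let $d_k>0$ be the intrinsic dimension of $k$~\cite{LRo}, and let $N_{ij}^k=\dim\Hom(i\ot j,k)$. Dimensions are invariant under duality, and $\sum_kN_{ij}^kd_k=d_id_j$ whenever $i\ot j\ne0$. Each simple object is supported on one simple summand of $I$ on the left and on one on the right. Frobenius reciprocity gives
\[
\sum_{i,j}N_{ij}^kd_id_j=d_kT_k,
\]
where $T_k$ is the sum of $d_i^2$ over all $i$ with the same left support as $k$. Summing in the other order, $T_k$ is also the sum of $d_j^2$ over all $j$ with the same right support as $k$. In particular, $T_i=T_j=T_k$ whenever $N_{ij}^k\ne0$. Hence the weight $v=\bigoplus_kd_k/T_k$ satisfies $m(v\ot v)m^*=v$. So $(A,v)$ is a Q-system in $\cE^+$, and it is separable by Proposition~\ref{prop:special}.
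\end{proof}

We also need partial traces. By~\cite{Pen}, one can choose duals $\ev_c:c^\vee\ot c\to I$ in $\cC$ such that $(x^*)^\vee=(x^\vee)^*$ and the canonical isomorphisms $(c\ot c')^\vee\cong c'^\vee\ot c^\vee$ and $I^\vee\cong I$ are unitary. For $T:\bar c\ot X\to\bar c\ot Y$ in $\cE$, put
\[
\phi_c(T)=(\overline{\ev_c}\ot1)(1\ot T)(\overline{\ev_c}^{\,*}\ot1)\;:\;X\to Y .
\]
The map $\phi_c$ preserves positivity and takes right module maps to right module maps. It satisfies $\phi_c((1\ot y)T(1\ot y'))=y\phi_c(T)y'$, and it commutes with tensoring on the left by morphisms of $\cD$. Our choice of duals gives
\begin{equation}\label{eq:trace}
\phi_I=\id,\qquad\phi_{c\ot c'}=\phi_{c'}\phi_c,\qquad\phi_{c'}\big(T(\bar x\ot1)\big)=\phi_c\big((\bar x\ot1)T\big),
\end{equation}
where in the last equation $x:c'\to c$ and $T:\bar c\ot X\to\bar c'\ot Y$.

\begin{proof}[Proof of Theorem~\ref{thm:functor}]
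\emph{Existence.} By Theorem~\ref{thm:algebra}, $A$ is isomorphic to a Q-system. Replace $A$ by this Q-system, and compose the $\eta_c$ with the isomorphism. Proposition~\ref{prop:LR} and the formula $\iota=\eta_I(1\boxtimes J_0)$ remain true, and now $m^*$ is a bimodule map. Hence both
\[
r_c=m(\eta_c\ot1)\;:\;\bar c\ot F(c)\ot A\to A
\]
and $r_c^*$ are right module maps. By~\eqref{eq:ff}, there is a unique $g_c\in\End(F(c))$ with
\[
g_c\ot1_A=\phi_c(r_c^*r_c).
\]
It is positive, because $y\mapsto y\ot1_A$ is an injective $*$-homomorphism. We verify the remaining conditions of Proposition~\ref{prop:criterion}.

Let $x:c\to c'$. Using~\eqref{eq:dinat} for $x$, then~\eqref{eq:trace}, and then~\eqref{eq:dinat} for $x^*$, we obtain
\begin{align*}
g_{c'}F(x)\ot1_A&=\phi_{c'}\big(r_{c'}^*r_c(\overline{x^*}\ot1\ot1)\big)=\phi_c\big((\overline{x^*}\ot1\ot1)r_{c'}^*r_c\big)\\
&=\phi_c\big((1\ot F(x^*)^*\ot1)r_c^*r_c\big)=F(x^*)^*g_c\ot1_A .
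\end{align*}
This is~\eqref{eq:gnat}. By~\eqref{eq:mult} and associativity, $r_{c\ot c'}(1\ot J_{c,c'}\ot1)=r_c(1\ot r_{c'})$. Hence
\begin{align*}
J_{c,c'}^*g_{c\ot c'}J_{c,c'}\ot1_A&=\phi_{c'}\phi_c\big((1\ot r_{c'}^*)\,r_c^*r_c\,(1\ot r_{c'})\big)\\
&=\phi_{c'}(g_c\ot r_{c'}^*r_{c'})=g_c\ot g_{c'}\ot1_A .
\end{align*}
Also $r_I(J_0\ot1)=m(\iota\ot1)=1$, so $J_0^*g_IJ_0=1$. This proves~\eqref{eq:gmon}.

Equations~\eqref{eq:gnat} and~\eqref{eq:gmon} say that $g$ is a monoidal natural transformation from $\FF$ to the functor $x\mapsto F(x^*)^*$ with coherence isomorphisms $(J^*)^{-1}$ and $(J_0^*)^{-1}$. A monoidal natural transformation between monoidal functors with rigid source is invertible~\cite[Sec 7]{JS}. So each $g_c$ is invertible, and $\FF$ is unitarizable.

\emph{Uniqueness.} Let $\zeta:\UU\Rightarrow\VV$ be a monoidal natural isomorphism between unitary monoidal functors. Then $\zeta^*\zeta$ is a positive monoidal automorphism of $\UU=(U,J,J_0)$. By functional calculus, $h=\log|\zeta|$ is natural and satisfies
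\begin{equation}\label{eq:additive}
h_{c\ot c'}J_{c,c'}=J_{c,c'}(h_c\ot1+1\ot h_{c'}).
\end{equation}
So $|\zeta|=e^h$ is monoidal, and $\zeta|\zeta|^{-1}:\UU\Rightarrow\VV$ is a unitary monoidal natural isomorphism.

\emph{Part b).} Let $A$ be the algebra of Proposition~\ref{prop:LR} for $\UU$, with bimodule section $\Delta$, and put $H=\bigoplus_k1\boxtimes h_k$. By naturality of $h$ and~\eqref{eq:additive}, we have $Hm=m(H\ot1+1\ot H)$. Let $a=m(H\ot1)\Delta\iota$. Substituting the two expressions $\Delta=(1\ot m)(\Delta\iota\ot1)=(m\ot1)(1\ot\Delta\iota)$ into $m(H\ot1)\Delta$ gives
\[
m(a\ot1)=H+m(1\ot a).
\]
By~\eqref{eq:ff}, $a=\iota b$ for some $b\in\End(I_\cD)$. Hence $h_c=b\ot1-1\ot b$ for simple $c$, and then for all $c$ by naturality. As $h$ is self-adjoint, we may replace $b$ by its real part. Exponentiating proves the claim.
\end{proof}

\begin{remark}
Existence also holds if $\cC$ is the union of an increasing sequence of full unitary multifusion subcategories $\cC_n$. Indeed, every solution $g$ of~\eqref{eq:gnat} and~\eqref{eq:gmon} on $\cC_n$ extends to $\cC_{n+1}$. To see this, use a) to assume that $\FF$ is unitary on $\cC_{n+1}$. Then $g$ is a positive monoidal automorphism of $\FF|_{\cC_n}$. By b) it has the form $e^b\ot1\ot e^{-b}$, and this formula defines a solution on $\cC_{n+1}$.
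\end{remark}

\section{A spin chain perspective}\label{sec:spin}

Let $A$ be an algebra in $\Hilb$, and view $A^{\ot n}$ as the state space of a chain with $n$ sites. The range of $p_n$ then consists of the matrix product states built from the tensor $m$, and the weights $u_n$ are the iterates of the transfer operator $u\mapsto m(u\ot1)m^*$. In this language, Proposition~\ref{prop:martingale} is the martingale condition used to prove spectral gaps~\cite{FNW,Nac,KL}. It is usually derived from the convergence of the iterated transfer operator, which in turn comes from Perron--Frobenius theory.

Section~\ref{sec:algebra} runs this implication backwards. Separability gives a uniform angle between the ground state spaces of two intervals that share one site. On a line, the resulting bounds multiply as the overlap grows. Convergence of the transfer operator is then a consequence, and finite-dimensionality is never used.

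The algebra $A=\CC\oplus\CC$ shows why the rescaling in Proposition~\ref{prop:converge} has to be by central elements rather than scalars. Here convolution is the entrywise product of matrices, so an initial weight and its powers have the form
\[
\begin{pmatrix}a&b\\\bar b&c\end{pmatrix},\qquad\begin{pmatrix}a^n&b^n\\\bar b^{\,n}&c^n\end{pmatrix},\qquad|b|^2<ac .
\]
If $a\ne c$, no scalar multiples of these powers have an invertible limit. Multiplying on both sides by the central element $\mathrm{diag}(a^{-n/2},c^{-n/2})$ makes them converge exponentially fast to the identity, which is the weight of the standard Q-system structure on $\CC\oplus\CC$.

\end{document}
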